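# A SHORT PROOF OF THE RELATIONSHIP BETWEEN KAILATH–SEGALL AND TEUGELS POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

Let $X$ be a centered Lévy process with moments of all orders. Solé and Utzet proved that a Kailath–Segall polynomial of the variations of $X$ is the sum of a combination of orthogonalized Teugels martingales and a remainder that is orthogonal to Kailath–Segall polynomials of lower order. Their proof compares $X$, through Gauss–Jacobi quadrature, with a process having finitely many jump sizes. We deduce the theorem directly from the Itô isometry. The argument treats the cases with and without a Gaussian part together, and gives orthogonality for a larger range of indices. We also give a short proof of their characterization of the processes whose Kailath–Segall polynomials depend on a fixed number of variables.

**1. Introduction.** Let $X=\{X_t,\,t\ge0\}$ be a centered càdlàg Lévy process, not identically zero, with finite moments of all orders, Gaussian variance $\sigma^2$ and Lévy measure $\nu$. Its *iterated integrals* and its *variations* are

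$$P^{(0)}_t=1,\qquad P^{(n)}_t=\int_0^tP^{(n-1)}_{s-}\,dX_s,\quad n\ge1,$$

$$X^{(1)}_t=X_t,\qquad X^{(2)}_t=[X,X]_t,\qquad X^{(n)}_t=\sum_{0<s\le t}(\Delta X_s)^n,\quad n\ge3.$$

The classical formula of Segall and Kailath [7] (see also Meyer [4]) states that $P^{(n)}_t=P_n(X^{(1)}_t,\dots,X^{(n)}_t)$, where the *Kailath–Segall polynomials* $P_n$ are defined by

$$P_0=1,\qquad P_n(x_1,\dots,x_n)=\frac1n\sum_{j=1}^n(-1)^{j-1}x_j\,P_{n-j}(x_1,\dots,x_{n-j}).\tag{1.1}$$

Thus $x_n$ enters $P_n$ only through the term $\kappa_nx_n$, where

$$\kappa_n=\frac{(-1)^{n-1}}{n}.$$

A second family of polynomials comes from the finite measures

$$\gamma(dx)=x^2\nu(dx),\qquad \gamma^\sigma(dx)=\sigma^2\delta_0(dx)+\gamma(dx).$$

The *Teugels polynomial* $p_n$ (resp. $p_n^\sigma$) is the monic polynomial of degree $n$ that is orthogonal in $L^2(\gamma)$ [resp. $L^2(\gamma^\sigma)$] to all polynomials of lower degree. It is unique, with real simple roots, when the support of the measure has at least $n$ points (Chihara [2], Chapter I). Otherwise we fix any polynomial with the defining property. For $\sigma=0$ we take $p_n^\sigma=p_n$. Nualart and Schoutens [5] used these polynomials to orthogonalize the centered variations of $X$.

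The main result of Solé and Utzet ([9], Theorem 4.9) links the two families, and our purpose is to give a simpler proof of it. The proof in [9], the only one we know of, builds a finitely supported Lévy measure by quadrature and introduces a Lévy process with that measure. It then matches joint cumulants in order to transfer an orthogonality relation from the auxiliary process to $X$. It is written out for $\sigma=0$.

We use instead the fact that the remainder in the theorem has the form

$$P^{(m)}_t-\kappa_mM_t,$$

where $M$ is a linear combination of centered variations, and that *each of the two terms separately* has the required orthogonality. No auxiliary process is needed. The whole proof consists of Lemma 2.1, Lemma 4.1 and the argument following Theorem 4.2, and no result of [9] is assumed.

The ingredients are not new. The covariation formula (2.1) is due to Nualart and Schoutens [5]. The orthogonality of iterated integrals of different orders is classical; see Meyer [4], and Di Tella and Engelbert [3], Section 3, for several integrators. Anshelevich [1] treats Kailath–Segall polynomials from the related Fock space point of view. Lemma 4.1 is Propositions 4.6 and 4.7 of [9], proved here without determinants, and the derivation of (4.5) is the usual argument for quasi-orthogonal polynomials (see [2]). Our contribution is the observation that these facts suffice.

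Section 3, which is not needed for the main result, reproves the other structural theorem of [9] (Theorem 3.7 there), on polynomials that depend on a fixed number of variables. The central limit theorem takes the place of the analysis of semimartingale characteristics made in [9]. A related finiteness result for time-space harmonic polynomials is due to Sengupta and Sarkar [8].

**2. Iterated integrals and Teugels martingales.** Put $Y^{(k)}_t=X^{(k)}_t-\mathbb E[X^{(k)}_t]$. To a polynomial $q(x)=\sum_{k=0}^dc_kx^k$ we attach a linear form and a martingale,

$$\mathcal L(q)(x_1,\dots,x_{d+1})=\sum_{k=0}^dc_kx_{k+1},\qquad M^q_t=\mathcal L(q)(Y^{(1)}_t,\dots,Y^{(d+1)}_t).$$

In particular $M^1=X$, and the orthogonalized Teugels martingales of [5] are

$$H^{(n+1)}=M^{p_n^\sigma},\qquad n\ge0.$$

Let $W$ and $\widetilde N$ be the Brownian motion and the compensated jump measure in the Lévy–Itô decomposition of $X$ (Sato [6]). Then

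$$M^q_t=\sigma q(0)W_t+\int_{(0,t]\times\mathbb R}xq(x)\,\widetilde N(ds,dx),$$

and therefore

$$\langle M^q,M^r\rangle_t=\mathbb E[M^q_tM^r_t]=t\int qr\,d\gamma^\sigma.\tag{2.1}$$

So $M^q=0$ a.s. whenever $q=0$ $\gamma^\sigma$-a.e. Since $\mathbb E[X_t^{(1)}]=0$ and $\mathbb E[X^{(k)}_t]=t\big(\sigma^2\delta_{k2}+\int x^k\nu(dx)\big)$ for $k\ge2$, we also have

$$\mathcal L(q)(X^{(1)}_t,\dots,X^{(d+1)}_t)=M^q_t+e(q)\,t,\qquad e(q)=\sigma^2q'(0)+\int x\big(q(x)-q(0)\big)\,\nu(dx).\tag{2.2}$$

LEMMA 2.1. *Let $j,m\ge1$ with $j\ne m$, and let $q$ be a polynomial. Then*

$$\mathbb E[P^{(j)}_tP^{(m)}_t]=0,\qquad \mathbb E[P^{(j)}_tM^q_t]=\delta_{j1}\,t\int q\,d\gamma^\sigma.$$

PROOF. By the Itô isometry and induction, every $P^{(i)}$ with $i\ge1$ is a square integrable martingale with mean zero. Hence $\mathbb E[P^{(i)}_s]=\delta_{i0}$. The same isometry and (2.1) give

$$\mathbb E[P^{(j)}_tM^q_t]=\int q\,d\gamma^\sigma\int_0^t\mathbb E[P^{(j-1)}_s]\,ds,$$

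$$\mathbb E[P^{(j)}_tP^{(m)}_t]=\gamma^\sigma(\mathbb R)\int_0^t\mathbb E[P^{(j-1)}_sP^{(m-1)}_s]\,ds.$$

The first formula proves the second assertion. Applying the second formula $\min(j,m)$ times leaves the integrand $\mathbb E[P_s^{(|j-m|)}]=0$. □

**3. Kailath–Segall polynomials in a fixed number of variables.** We first show that a nondegenerate Lévy process satisfies no polynomial equation.

LEMMA 3.1. *Let $Z$ be a centered, square integrable Lévy process in $\mathbb R^d$ such that $Z_1$ has nonsingular covariance matrix. If $F$ is a polynomial and $F(Z_t,t)=0$ a.s. for every $t\ge0$, then $F=0$.*

PROOF. Suppose that $F\ne0$, and write $F(sz,s^2)=\sum_{i=0}^ms^iF_i(z)$ with $F_m\ne0$. As $t\to\infty$ through the integers, $Z_t/\sqrt t$ converges in law to a nondegenerate Gaussian vector $G$. Hence

$$0=t^{-m/2}F(Z_t,t)=\sum_{i=0}^mt^{(i-m)/2}F_i(Z_t/\sqrt t)\longrightarrow F_m(G)\qquad\text{in law}.$$

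So $F_m(G)=0$ a.s. This is impossible, because $G$ has an everywhere positive density. □

THEOREM 3.2 ([9], Theorem 3.7). *Let $N=\mathbf 1_{\{\sigma\ne0\}}+\#\operatorname{Supp}(\nu)\le\infty$ and $k\ge1$. There are polynomials $Q_n$ of degree $n$, $n\ge k$, such that for all $t$*

$$P_n(X^{(1)}_t,\dots,X^{(n)}_t)=Q_n(X^{(1)}_t,\dots,X^{(k)}_t,t)\qquad\text{a.s.}$$

*if and only if $N\le k$. In particular, $k$ is the least such integer if and only if $k=N$.*

PROOF. Note that $N=\#\operatorname{Supp}(\gamma^\sigma)$.

Suppose that $N\le k$, and let $j>k$. By Lagrange interpolation, $x^{j-1}$ agrees $\gamma^\sigma$-a.e. with a polynomial of degree less than $k$. By (2.1) and (2.2), $X^{(j)}_t$ is then a fixed linear combination of $X^{(1)}_t,\dots,X^{(k)}_t$ and $t$. Substituting these combinations in $P_n$ gives $Q_n$. Its degree is $n$ because, by (1.1), $P_n-x_1^n/n!$ has total degree less than $n$.

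Suppose that $N>k$. By (2.1), the covariance matrix of $(Y^{(1)}_1,\dots,Y^{(k+1)}_1)$ is the Gram matrix of $1,x,\dots,x^k$ in $L^2(\gamma^\sigma)$, which is nonsingular. If $Q_{k+1}$ existed, then $P_{k+1}-Q_{k+1}$, rewritten in the centered variations and $t$, would satisfy the hypothesis of Lemma 3.1. But it is not the zero polynomial, since its coefficient of $Y^{(k+1)}_t$ is $\kappa_{k+1}$. □

**4. The relationship between the two families.**

4.1. *Preliminary results.* Let $\mathbf a=(a_1,\dots,a_n)$ consist of distinct nonzero numbers. Following [9], define

$$J^{\mathbf a}_{n+1}(x_1,\dots,x_n)=P_{n+1}\Big(x_1,\dots,x_n,\sum_{i=1}^na_i^{n+1}y_i\Big),$$

where $y_1,\dots,y_n$ solve the Vandermonde system $x_k=\sum_ia_i^ky_i$, $1\le k\le n$. Similarly, define

$$J^{\sigma,\mathbf a}_{n+2}(x_1,\dots,x_{n+1})=P_{n+2}\Big(x_1,\dots,x_{n+1},\sum_{i=1}^na_i^{n+2}y_i\Big),$$

where now $y_1,\dots,y_n$ solve $x_k=\sum_ia_i^ky_i$, $2\le k\le n+1$.

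LEMMA 4.1. *With $p(x)=\prod_{i=1}^n(x-a_i)$,*

$$J^{\mathbf a}_{n+1}=P_{n+1}-\kappa_{n+1}\mathcal L(p),\qquad J^{\sigma,\mathbf a}_{n+2}=P_{n+2}-\kappa_{n+2}\mathcal L(xp).\tag{4.1}$$

PROOF. Since $p$ is monic, neither right-hand side depends on its last variable. Give that variable the value it has in the definition of the left-hand side. Then $\mathcal L(p)=\sum_iy_ia_ip(a_i)=0$ in the first case, and $\mathcal L(xp)=\sum_iy_ia_i^2p(a_i)=0$ in the second. □

4.2. *Main result.* For $n\ge1$, put

$$C_n=\int x\big(p_n(x)-p_n(0)\big)\,\nu(dx),\qquad D_{n+1}=\sigma^2p_n(0)+\int x^2p_n(x)\,\nu(dx),$$

and define $\lambda_0,\dots,\lambda_n$ by expanding $xp_n$ in the basis $\{p_j^\sigma\}$:

$$xp_n=p^\sigma_{n+1}+\sum_{j=0}^n\lambda_jp_j^\sigma.\tag{4.2}$$

Theorem 4.9 of [9] is the following statement, with the orthogonality asserted for $1\le j\le n$ in (i) and for $1\le j\le n-1$ in (ii).

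THEOREM 4.2. *Let $n\ge1$, and suppose that the roots $\mathbf a=(a_1,\dots,a_n)$ of $p_n$ are distinct and nonzero. (When $p_n$ is unique, this just means that $p_n(0)\ne0$.)*

(i) *If $\sigma=0$, set $R_t=J^{\mathbf a}_{n+1}(X^{(1)}_t,\dots,X^{(n)}_t)+\frac{(-1)^n}{n+1}C_nt$. Then*

$$P_{n+1}(X^{(1)}_t,\dots,X^{(n+1)}_t)=\frac{(-1)^n}{n+1}H^{(n+1)}_t+R_t,$$

*and $R_t$ is orthogonal to $P_j(X^{(1)}_t,\dots,X^{(j)}_t)$ for all $j\ge1$ with $j\ne n+1$.*

(ii) *If $\sigma>0$, set $R_t=J^{\sigma,\mathbf a}_{n+2}(X^{(1)}_t,\dots,X^{(n+1)}_t)+\frac{(-1)^{n+1}}{n+2}D_{n+1}t$. Then*

$$P_{n+2}(X^{(1)}_t,\dots,X^{(n+2)}_t)=\frac{(-1)^{n+1}}{n+2}\big(H^{(n+2)}_t+\lambda_nH^{(n+1)}_t+\lambda_{n-1}H^{(n)}_t\big)+R_t,$$

*and $R_t$ is orthogonal to $P_j(X^{(1)}_t,\dots,X^{(j)}_t)$ for all $j\ge1$ with $j\ne n+2$, except possibly when $j=n=1$.*

PROOF. Take $(q,m)=(p_n,n+1)$ in case (i) and $(q,m)=(xp_n,n+2)$ in case (ii). The constant $e(q)$ of (2.2) is then $C_n$ or $D_{n+1}$, respectively. So (4.1) and (2.2) give, in both cases,

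$$R_t=P^{(m)}_t-\kappa_mM^q_t.\tag{4.3}$$

By Lemma 2.1, for $j\ge1$ and $j\ne m$,

$$\mathbb E[P^{(j)}_tR_t]=-\kappa_m\,\delta_{j1}\,t\int q\,d\gamma^\sigma.\tag{4.4}$$

In case (i) the integral is $\int p_n\,d\gamma=0$. In case (ii) it is $\int xp_n\,d\gamma$, which vanishes for $n\ge2$. This proves the orthogonality.

It remains to identify $M^q$ in (4.3). In case (i), $M^q=H^{(n+1)}$ by definition. In case (ii), the factor $x$ removes the atom of $\gamma^\sigma$ at the origin, so (4.2) gives, for $j\le n-2$,

$$\lambda_j\int(p_j^\sigma)^2\,d\gamma^\sigma=\int xp_n\,p_j^\sigma\,d\gamma^\sigma=\int p_n\cdot(xp_j^\sigma)\,d\gamma=0,$$

because $xp_j^\sigma$ has degree less than $n$. Thus $\lambda_jp_j^\sigma=0$ $\gamma^\sigma$-a.e. for these $j$, and by (2.1) and (4.2),

$$M^q=H^{(n+2)}+\lambda_nH^{(n+1)}+\lambda_{n-1}H^{(n)}.\tag{4.5}$$

This completes the proof. □

REMARK 4.3. The hypothesis on the roots serves only to make sense of the definitions of $J^{\mathbf a}_{n+1}$ and $J^{\sigma,\mathbf a}_{n+2}$. If (4.1) with $p=p_n$ is taken as the definition, the theorem and its proof hold for every $n\ge1$. This covers, for instance, odd $n$ when $\nu$ is symmetric with infinite support, where $p_n(0)=0$.

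EXAMPLE. The exception in (ii) does occur. Let $\sigma>0$, $\nu=\delta_1+\delta_2$ and $n=1$. Then $\gamma=\delta_1+4\delta_2$ and $p_1(x)=x-9/5$, so (4.4) gives

$$\mathbb E[X_tR_t]=-\frac t3\int x\Big(x-\frac95\Big)\gamma(dx)=-\frac{4t}{15}.$$
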